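\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\emph{arXiv:#1}}}

\title{A short proof of Minh's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Hu that a power of an edge ideal, its integral closure and the corresponding symbolic power have equal Castelnuovo--Mumford regularity. We pass from the first ideal to the last by adjoining products of edges and odd cycles in degree-lexicographic order, and show that no step changes the regularity. The tools are Hall's theorem and Hochster's formula.
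\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph, $\kk$ is a field, and $I=(x_ux_v:uv\in E)$ is the edge ideal of $G$ in the standard graded ring $S=\kk[x_v:v\in V]$. Each integer $s\ge1$ gives three nested ideals $I^s\subseteq\overline{I^s}\subseteq I^{(s)}$: the ordinary power, its integral closure, and the symbolic power. They coincide for all $s$ only when $G$ is bipartite \cite[Theorem~5.9]{SVV}.

Minh's conjecture says that the outer two always have equal Castelnuovo--Mumford regularity \cite[Conjecture~A]{MNP}, and Kumar and Kumar raised the same question for the middle one \cite[Question~1]{KK}. Chen and Hu recently settled both problems \cite[Theorem~1.1]{CH}. We give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
Let $G$ and $\kk$ be arbitrary. Then, for all $s\ge1$,
\[
 \reg\bigl(I^s\bigr)=\reg\bigl(\overline{I^s}\bigr)=\reg\bigl(I^{(s)}\bigr).
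\]
\end{thm}

Earlier results covered symbolic powers for $s\le3$ \cite{MNP}, integral closures for $s\le4$ \cite{MV}, and all symbolic powers of special graphs, such as odd cycles \cite{Gu} and simplicial graphs \cite{Muta}. Chen and Hu filter $I^{(s)}/I^s$ by two invariants of optimal fractional covers and split the layers into modules over residual graphs. They filter these modules again by applying Banerjee's ordering theorem to an auxiliary graph, and finish with the Tutte--Berge formula and a formula for symbolic powers of sums.

Other proofs have followed. Chau, Roy and Saha prove Minh's equality by induction on $s$ \cite{CRS}. Dupont Garc\'ia determines the regularities of the quotients of the three ideals, using relative degree complexes, crown reductions and the Tutte--Berge formula \cite{DG}. Dupont Garc\'ia and Mart\'inez-Bernal obtain a closed formula for the common regularity \cite{DM}. We do not recover these exact values.

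Our proof uses one explicit chain of ideals. List the products of edges and odd cycles that lie in $I^{(s)}\setminus I^s$ in decreasing degree-lexicographic order, and adjoin them to $I^s$ one at a time. The chain passes through $\overline{I^s}$ and ends at $I^{(s)}$. The main point is that each successive quotient is a shifted Stanley--Reisner ring (Proposition~\ref{prop:colon}). Its regularity can be bounded from a factorization of the adjoined monomial with as few odd factors as possible (Proposition~\ref{prop:bound}). This needs no local cohomology, linear programming, Tutte--Berge formula, or earlier theorem on the regularity of powers.

Several ideas are borrowed. From \cite{CH} we take the plan of bounding $\reg(I^{(s)}/I^s)$ by $\reg(S/I^{(s)})$, the use of the fractional matching number to order monomials, and the comparison through an induced matching and a residual graph. Our set $B$ is their set of forced half-integral vertices. Ordering generators to control successive colon ideals is Banerjee's method \cite{Ban}, which Jayanthan and Kumar applied to symbolic powers of special graphs \cite{JK}. The exchange in Proposition~\ref{prop:colon} is the usual one for transversal polymatroids; see \cite{HS} for related uses of polymatroids. The sources of the lemmas are given where they appear.

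\section{Preliminaries}\label{sec:pre}

\subsection{Graphs, monomials and powers}

For $Y\subseteq V$, let $N(Y)$ be the set of vertices with a neighbor in $Y$, and put $N[Y]=Y\cup N(Y)$. Thus $Y$ is independent exactly when it is disjoint from $N(Y)$. A set of disjoint edges is an \emph{induced matching} if no further edge joins two of their ends.

For $a\in\NN^V$ we write $x^a=\prod_vx_v^{a(v)}$, $a(Y)=\sum_{v\in Y}a(v)$ and $|a|=a(V)$, and we call $|a|$ the degree of $a$. The relation $\le$ between vectors is coordinatewise. The indicator vector of $Y$ is $\one_Y$, and $\one_v=\one_{\{v\}}$. We identify an edge $uv$ with the monomial $x_ux_v$.

Let $\nu(a)$ be the largest number of edges, with repetitions allowed, whose product divides $x^a$. Let $\tau(a)$ be the minimum of $a(C)$ over the vertex covers $C$ of $G$. Both functions are monotone and superadditive, and $\nu\le\tau$. The three ideals of Theorem~\ref{thm:main} are monomial, and by \cite[Section~1.4]{HH},
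\[
\begin{aligned}
 x^a\in I^s&\iff\nu(a)\ge s,\\
 x^a\in\overline{I^s}&\iff\nu(ra)\ge rs\text{ for some integer }r\ge1,\\
 x^a\in I^{(s)}&\iff\tau(a)\ge s.
\end{aligned}
\]
From matching theory we need only the following.

\begin{lem}[Hall's theorem, deficiency form {\cite[Section~1.3]{LP}}]\label{lem:hall}
Let $A$ be one side of a finite bipartite graph. If every $X\subseteq A$ has at least $|X|-\delta$ neighbors, then the graph has a matching with at least $|A|-\delta$ edges.
\end{lem}

\subsection{Regularity and simplicial complexes}

An exact sequence $0\to M'\to M\to M''\to0$ of finitely generated graded $S$-modules satisfies $\reg M\le\max\{\reg M',\reg M''\}$ and $\reg M''\le\max\{\reg M,\reg M'-1\}$ \cite[Corollary~20.19]{Eis}. Hence
\begin{equation}\label{eq:ses}
 \reg M'\le\reg M''\quad\Longrightarrow\quad\reg M=\reg M''.
\end{equation}

Let $\Delta$ be a simplicial complex on $V$; elements of $V$ need not be faces. Its Stanley--Reisner ideal $I_\Delta$ is spanned by the monomials whose support is not a face. We call $\Delta$ \emph{flag} if its minimal nonfaces have at most two elements. Write $\Delta[W]$ for the subcomplex induced on $W$, and set
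\[
 h(\Delta)=\max\{i:\widetilde H_{i-1}(\Delta[W];\kk)\ne0\text{ for some }W\subseteq V\}.
\]
Passing to an induced subcomplex cannot increase $h$. For an induced subgraph $H$ of $G$, let $\Ind(H)$ be its complex of independent sets, which is flag, and put $h(H)=h(\Ind(H))$.

\begin{lem}[Hochster's formula {\cite[Theorem~5.11 and Corollary~5.12]{MS}}]\label{lem:hochster}
Let $K$ be a monomial ideal, and let $b\in\NN^V$ be supported in $W\subseteq V$. The Betti number of $S/K$ in homological degree $|W|-i$ and multidegree $b+\one_W$ is the dimension of
\[
 \widetilde H_{i-1}\bigl(\{F\subseteq W:x^{b+\one_F}\notin K\};\kk\bigr).
\]
In particular, $\reg(S/K)\ge|b|+i$ if this group is nonzero. Moreover, $\reg(S/I_\Delta)=h(\Delta)$.
\end{lem}

\subsection{Two regularity estimates}

The first estimate is the lower bound used in \cite{CH}. We check it directly, with the same choice of exponents as in \cite[Proposition~2.2]{DM}.

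\begin{lem}\label{lem:lower}
Let $D$ be an induced matching with $m\ge1$ edges, and let $H$ be an induced subgraph of $G$ that avoids $N[V(D)]$. Then $\reg(S/I^{(s)})\ge2s-2+m+h(H)$.
\end{lem}
\begin{proof}
Choose $U\subseteq V(H)$ with $\widetilde H_{h(H)-1}(\Ind(H)[U];\kk)\ne0$, and put $W=U\cup V(D)$. The complex $\Ind(G[W])$ is the $m$-fold suspension of $\Ind(H)[U]$, so it has homology in degree $m+h(H)-1$. Take $uv\in D$ and $b=(s-1)\one_{\{u,v\}}$. Since $uv$ is a component of $G[W]$, we have $\tau(b+\one_F)=s-1+\tau(\one_F)$ for $F\subseteq W$. Thus $x^{b+\one_F}\notin I^{(s)}$ exactly when $F$ is independent, and Lemma~\ref{lem:hochster} applies.
\end{proof}

The second is a simplicial form of Seyed Fakhari's bound for colons of symbolic powers \cite[Lemma~3.5 in the preprint]{Fak}. We include a proof, which uses a suspension in the manner of Banerjee and Nevo \cite{BN}.

\begin{lem}\label{lem:star}
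Let $H$ be an induced subgraph of $G$, and let $f_1,\ldots,f_p$ be edges of $G$. Suppose that some independent set of $H$ meets every $f_j$, and let $\Sigma$ be the complex generated by all such sets. Then $h(\Sigma)\le h(H)$.
\end{lem}
\begin{proof}
We show by induction on $p$ that $\Sigma$ is flag and satisfies the bound. The case $p=0$ is clear. Let $\Lambda$ be the complex defined by $f_1,\ldots,f_{p-1}$, and write $f_p=uv$. The facets of $\Sigma$ are the facets of $\Lambda$ that contain $u$ or $v$. Since $\Lambda$ is flag,
\[
 \Sigma=\Lambda[X]\cup\Lambda[Y],\qquad
 X=\{z:\{z,u\}\in\Lambda\},\quad Y=\{z:\{z,v\}\in\Lambda\}.
\]
If $X$ or $Y$ is empty, then $\Sigma$ is an induced subcomplex of $\Lambda$ and we are done, so assume that neither is. A face of $\Lambda[X\cup Y]$ outside $\Sigma$ contains a vertex of $X\setminus Y$ and a vertex of $Y\setminus X$, and these two form a nonface of $\Sigma$. Hence $\Sigma$ is flag.

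As $\{u,v\}\notin\Lambda$, neither $u$ nor $v$ lies in $X\cap Y$. For every $W\subseteq X\cap Y$, the complex $\Lambda[W\cup\{u,v\}]$ is the suspension of $\Lambda[W]$. Thus $h(\Lambda[X\cap Y])+1\le h(\Lambda)$. The Mayer--Vietoris sequence, applied to each induced subcomplex of $\Sigma$, now gives
\[
 h(\Sigma)\le\max\{h(\Lambda[X]),\,h(\Lambda[Y]),\,h(\Lambda[X\cap Y])+1\}\le h(\Lambda)\le h(H).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $s\ge1$. We first show that membership in each of the three ideals can be tested on a largest divisor that is a product of edges and odd closed walks. We then adjoin such products to $I^s$ one by one and compute the colon ideal at each step. Finally, Lemmas~\ref{lem:lower} and~\ref{lem:star} bound every step by $\reg(S/I^{(s)})$.

\subsection{Balanced vectors and tight sets}

A \emph{block} is a closed walk $v_1,\ldots,v_\ell,v_1$ in $G$ whose length $\ell$ is two or odd, so it is an edge or an odd closed walk. Its monomial is $x_{v_1}\cdots x_{v_\ell}$. Call $g\in\NN^V$ \emph{balanced} if $x^g$ is a product of monomials of blocks, the empty product included. An odd block is divisible by a product of $(\ell-1)/2\ge1$ edges. So if $x^g$ has a factorization with $m$ odd blocks, then
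\begin{equation}\label{eq:degree}
 |g|\le2\nu(g)+m\le3\nu(g).
\end{equation}

Let $Z$ be an independent set. In a block, each term in $Z$ is followed by a term in $N(Z)$. Hence every balanced $g$ satisfies
\begin{equation}\label{eq:hall}
 g(Z)\le g(N(Z)).
\end{equation}
We call the independent set $Z$ \emph{tight} for $g$ if equality holds. A block that meets $N[Z]$ contributes equally to both sides only if its terms alternate between $Z$ and $N(Z)$, which is impossible when it is odd. Thus, for any fixed factorization of $x^g$, an independent set $Z$ is tight if and only if
\begin{equation}\label{eq:T}
 \text{every block that meets $N[Z]$ is an edge with an end in $Z$.}\tag{T}
\end{equation}
Let $\Delta_g$ be the simplicial complex generated by the tight sets for $g$. The empty set is always tight.

The first assertion below is a form of Tutte's theorem on $2$-matchings \cite[Chapter~30]{Sch}. The second is the crown reduction, which goes back to \cite{NT} and is also used in \cite{CH,DG}.

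\begin{lem}\label{lem:max}
Let $g\le a$ with $g$ balanced. Then $g$ has maximum degree among the balanced vectors below $a$ if and only if $\supp(a-g)\in\Delta_g$. In that case $\nu(a)=\nu(g)$ and $\tau(a)=\tau(g)$.
\end{lem}
\begin{proof}
For an independent set $Z$, put $R=V\setminus N[Z]$. By \eqref{eq:hall},
\begin{equation}\label{eq:minmax}
 |g|\le2g(N(Z))+g(R)\le2a(N(Z))+a(R)=|a|-a(Z)+a(N(Z)).
\end{equation}
Equality holds throughout exactly when $Z$ is tight for $g$ and contains $\supp(a-g)$. The right side does not depend on $g$. For the first assertion it therefore suffices to find one balanced $g\le a$ and one $Z$ that give equality.

Let $Y\subseteq V$ maximize $\delta=a(Y)-a(N(Y))$. The set $Z=Y\setminus N(Y)$ is independent and $N(Z)\subseteq N(Y)\setminus Y$, so the right side of \eqref{eq:minmax} is at most $|a|-\delta$. Let $A$ consist of $a(v)$ copies of each vertex $v$, two copies being adjacent when their originals are. Every $X\subseteq A$ has at least $|X|-\delta$ neighbors in $A$. Lemma~\ref{lem:hall}, with $A$ on both sides, gives an injective map from at least $|a|-\delta$ elements of $A$ into $A$ that sends each element to a neighbor. Its arrows form disjoint cycles and paths. A cycle is an odd block or splits into edges, and a path with $t$ arrows contains disjoint edges covering at least $t$ elements. These blocks give a balanced $g\le a$ with $|g|\ge|a|-\delta$, as required.

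Now let $g$ and $Z$ be any pair giving equality. Put $p=a(N(Z))$, and let $b$ agree with $a$ on $R$ and vanish elsewhere. By \eqref{eq:T}, $x^g$ is the product of $x^b$ and $p$ edges. Every edge not contained in $R$ meets $N(Z)$. Thus a product of edges dividing $x^a$ uses at most $p$ such edges, and $N(Z)$ together with a cover of $G[R]$ covers $G$. For both $\mu=\nu$ and $\mu=\tau$ we obtain
\[
 \mu(a)\le p+\mu(b)\le\mu(g)\le\mu(a).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gens}
The ideal $I^{(s)}$ is generated by the monomials $x^g$ with $g$ balanced and $\tau(g)\ge s$. The ideal $\overline{I^s}$ is generated by those with $g$ balanced and $|g|\ge2s$.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:max}. The square of a block of length $\ell$ is a product of $\ell$ edges, so $x^g\in\overline{I^s}$ whenever $g$ is balanced and $|g|\ge2s$. Conversely, suppose $\nu(ra)\ge rs$, and let $g\le a$ be balanced of maximum degree. Then $rg$ is balanced and $\Delta_{rg}=\Delta_g$ contains $\supp(ra-rg)$. Lemma~\ref{lem:max} gives $r|g|\ge2\nu(rg)=2\nu(ra)\ge2rs$.
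\end{proof}

\subsection{A chain from the ordinary to the symbolic power}

Fix a linear order on $V$. Write $g'\succ g$ if $|g'|>|g|$, or if the degrees are equal and $g'(v)>g(v)$ at the first vertex $v$ where the vectors differ. By \eqref{eq:degree}, only finitely many balanced $g$ satisfy $\nu(g)<s\le\tau(g)$. List them as $g_1\succ\cdots\succ g_k$, and put
\[
 J_i=I^s+(x^{g_1},\ldots,x^{g_i})\qquad(0\le i\le k).
\]
Then $J_0=I^s$. By Lemma~\ref{lem:gens}, $J_k=I^{(s)}$, and $\overline{I^s}$ is the ideal $J_i$ reached once all the listed vectors of degree at least $2s$ have been used.

\begin{prop}\label{prop:colon}
Let $g=g_i$ and $U=\{v\in V:x_vx^g\notin J_{i-1}\}$. Then $(J_{i-1}:x^g)$ is the Stanley--Reisner ideal of $\Delta_g[U]$.
\end{prop}
\begin{proof}
We first observe that, for $w\in\NN^V$,
\begin{equation}\label{eq:earlier}
 \text{if some balanced $g'\le g+w$ satisfies $g'\succ g$, then $x^{g+w}\in J_{i-1}$.}
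\end{equation}
Indeed, take $g'$ largest with respect to $\succ$. Lemma~\ref{lem:max} gives $\tau(g')=\tau(g+w)\ge s$, so either $x^{g'}\in I^s$ or $g'$ is one of $g_1,\ldots,g_{i-1}$.

If $\supp w\notin\Delta_g$, then Lemma~\ref{lem:max} and \eqref{eq:earlier} give $x^{g+w}\in J_{i-1}$. The same conclusion is immediate if $\supp w\not\subseteq U$. For the converse, suppose that $x^{g+w}\in J_{i-1}$ and that $\supp w$ lies in a tight set $Z$. We must find a vertex of $\supp w$ outside $U$.

By Lemma~\ref{lem:max}, $\nu(g+w)=\nu(g)<s$. Hence $g'\le g+w$ for some $g'\in\{g_1,\ldots,g_{i-1}\}$, and the same lemma forces $|g'|=|g|$. At the first vertex $v$ where they differ we have $g'(v)>g(v)$, so $v\in\supp w\subseteq Z$. Fix a factorization of $x^g$, and let $Y$ be the set of last vertices of the walks
\begin{equation}\label{eq:walk}
 v=z_0,\ u_1,\ z_1,\ \ldots,\ u_t,\ z_t\qquad(t\ge0)
\end{equation}
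in which every $u_jz_j$ is an edge of the factorization. By \eqref{eq:T} and induction along the walk, $Y\subseteq Z$. A block meeting $N[Y]$ is therefore an edge $uz$ with $z\in Z$ and $u\in N(Z)$. Either $z\in Y$ or $u\in N(Y)$, and in the second case a walk extends to $z$. So $z\in Y$ in both cases, and $Y$ is tight for $g$. Since $w$ vanishes on $N(Y)$, applying \eqref{eq:hall} to $g'$ gives
\[
 g'(Y)\le g'(N(Y))\le g(N(Y))=g(Y).
\]
As $v\in Y$ and $g'(v)>g(v)$, some $y\in Y$ has $g'(y)<g(y)$. By the choice of $v$, the vertex $y$ comes after $v$.

Take a shortest walk \eqref{eq:walk} ending at $y$. Its vertices $z_j$ are distinct, so its blocks $u_jz_j$ are distinct. Replacing each of them by the edge $z_{j-1}u_j$ shows that $g+\one_v-\one_y$ is balanced. This vector lies below $g+\one_v$ and satisfies $g+\one_v-\one_y\succ g$. By \eqref{eq:earlier}, $v\notin U$.
\end{proof}

\subsection{The regularity of each step}

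We now compare $\Delta_g$ with the independence complex of a residual graph. The induced matching comes from the fact, familiar from the theory of normal edge rings \cite{OH}, that two odd cycles joined by an edge can be rewritten as a product of edges.

\begin{prop}\label{prop:bound}
If $g$ is balanced and $\nu(g)<s\le\tau(g)$, then
\[
 |g|+h(\Delta_g)\le\reg(S/I^{(s)}).
\]
\end{prop}
\begin{proof}
Factor $x^g$ with the least possible number $m$ of odd blocks, and fix an inclusion-maximal tight set $Z_0$. By \eqref{eq:T}, the blocks meeting $N[Z_0]$ are edges $f_1,\ldots,f_p$, each with exactly one end in $Z_0$. Let $B$ be the set of vertices of the other blocks, and put $H=G-N[B]$. Then $Z_0\subseteq V(H)$. Also $B\ne\varnothing$, since otherwise $\tau(g)\le g(V\setminus Z_0)=p\le\nu(g)$.

\smallskip\noindent\emph{The induced matching.}
Suppose an edge of $G$ joins a term of one odd block to a term of another. Removing these two terms leaves two walks, each with an even number of terms. The product of the two blocks is then a product of edges, against the choice of $m$. So no edge joins two odd blocks, and in particular they share no vertex. One edge from each gives an induced matching of size $m$ in $G[B]$. If $m=0$, take instead any one edge of $G[B]$. In both cases, \eqref{eq:degree} and Lemma~\ref{lem:lower} give
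\[
 |g|+h(H)\le2s-2+m+h(H)\le\reg(S/I^{(s)}).
\]

\smallskip\noindent\emph{The tight sets.}
It remains to prove $h(\Delta_g)\le h(H)$. By Lemma~\ref{lem:star}, it is enough to show that $\Delta_g$ is generated by the independent sets of $H$ that meet every $f_j$. Each such set satisfies \eqref{eq:T}, because its closed neighborhood avoids $B$.

Conversely, let $Z$ be tight. The set $Z'=Z_0\cup(Z\cap B)$ is independent, and it meets every $f_j$. Any other block that meets $N[Z']$ also meets $N[Z]$, so it is an edge with an end in $Z\cap B$. Thus $Z'$ is tight, and the maximality of $Z_0$ gives $Z\cap B=\varnothing$. Now \eqref{eq:T} shows that $N[Z]$ avoids $B$, that is, $Z\subseteq V(H)$. Hence $Z\cup(Z_0\setminus N(Z))$ is an independent set of $H$ containing $Z$. It meets every $f_j$: if the end of $f_j$ in $Z_0$ lies in $N(Z)$, then the other end lies in $Z$ by \eqref{eq:T}.
\end{proof}

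\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge, as the three ideals are zero otherwise. For $1\le i\le k$, multiplication by $x^{g_i}$ gives an exact sequence
\[
 0\longrightarrow\bigl(S/(J_{i-1}:x^{g_i})\bigr)(-|g_i|)\longrightarrow S/J_{i-1}\longrightarrow S/J_i\longrightarrow0.
\]
By Proposition~\ref{prop:colon} and Lemma~\ref{lem:hochster}, the left term has regularity at most $|g_i|+h(\Delta_{g_i})$. By Proposition~\ref{prop:bound}, this is at most $\reg(S/J_k)$. Descending induction on $i$, using \eqref{eq:ses}, gives $\reg(S/J_i)=\reg(S/J_k)$ for $0\le i\le k$. Since $\reg(J_i)=\reg(S/J_i)+1$, all the ideals $J_i$ have the same regularity, and $I^s$, $\overline{I^s}$ and $I^{(s)}$ are among them.
\end{proof}

The order in which the monomials are adjoined matters. Adding an arbitrary set of minimal generators of $I^{(s)}$ to $I^s$ can raise the regularity \cite[Theorem~A]{DMint}.

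\begin{ex}
Let $I=(ab,ac,bc,uv,vw)$, with the vertices in alphabetical order, and let $s=3$. The chain adjoins
\[
 a^2b^2c,\quad a^2bc^2,\quad ab^2c^2,\quad abcuv,\quad abcvw.
\]
For the last two monomials, $B=\{a,b,c\}$, the graph $H$ is the path $u,v,w$, and $\Delta_g$ has facets $\{u,w\}$ and $\{v\}$. The fourth colon ideal is $(a,b,c,uv,vw)$. The fifth is $(a,b,c,u,vw)$, because the walk $u,v,w$ exchanges $abcvw$ for the earlier monomial $abcuv$. The quotients $J_4/J_3$ and $J_5/J_4$ both have regularity $6$, which is the lower bound for $\reg(S/I^{(3)})$ given by Lemma~\ref{lem:lower}.
\end{ex}

\section*{Declaration on the use of generative AI}
This paper was written by an AI model. Its proofs have not been checked in a proof assistant.

\begin{thebibliography}{99}
\small

\bibitem{Ban} A.~Banerjee, The regularity of powers of edge ideals, \emph{J. Algebraic Combin.} 41 (2015), 303--321.

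\bibitem{BN} A.~Banerjee and E.~Nevo, Regularity of edge ideals via suspension, \arxiv{1908.03115}.

\bibitem{CRS} T.~Chau, A.~Roy and K.~Saha, The regularity of symbolic-ordinary discrepancy of edge ideals and Minh's conjecture, \arxiv{2612.02034}.

\bibitem{CH} H.~Chen and Y.~Hu, A proof of Minh's conjecture, \arxiv{2611.41902}.

\bibitem{DG} L.~A.~Dupont Garc\'ia, A proof of Minh's conjecture: the regularity of symbolic powers of edge ideals, \arxiv{2612.10727}; also listed as Discrepancy modules of powers of edge ideals: structure and local multiplicities.

\bibitem{DM} L.~A.~Dupont Garc\'ia and J.~Mart\'inez-Bernal, Regularity formula for powers of edge ideals, \arxiv{2612.04152}.

\bibitem{DMint} L.~A.~Dupont Garc\'ia and J.~Mart\'inez-Bernal, Regularity of intermediate ideals between powers of edge ideals, \arxiv{2612.06271}.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

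\bibitem{Gu} Y.~Gu, H.~T.~H\`a, J.~L.~O'Rourke and J.~W.~Skelton, Symbolic powers of edge ideals of graphs, \arxiv{1805.03428}.

\bibitem{HH} J.~Herzog and T.~Hibi, \emph{Monomial Ideals}, Springer, 2011.

\bibitem{HS} T.~Hibi and S.~A.~Seyed Fakhari, Bounded powers of edge ideals: regularity and linear quotients, \arxiv{2502.01768}.

\bibitem{JK} A.~V.~Jayanthan and R.~Kumar, Regularity of symbolic powers of edge ideals, \arxiv{1903.05313}.

\bibitem{KK} A.~Kumar and R.~Kumar, Regularity comparison of symbolic powers, integral closure of powers and powers of edge ideals, preprint.

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{MNP} N.~C.~Minh, L.~D.~Nam, T.~D.~Phong, P.~T.~Thuy and T.~Vu, Comparison between regularity of small symbolic powers and ordinary powers of an edge ideal, \arxiv{2109.05242}.

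\bibitem{MV} N.~C.~Minh and T.~Vu, Integral closure of powers of edge ideals and their regularity, \emph{J. Algebra} 609 (2022), 120--144.

\bibitem{Muta} Y.~Muta, Comparisons between ordinary and symbolic powers of edge ideals with respect to regularity and depth, \arxiv{2609.05945}.

\bibitem{NT} G.~L.~Nemhauser and L.~E.~Trotter, Jr., Vertex packings: structural properties and algorithms, \emph{Math. Programming} 8 (1975), 232--248.

\bibitem{OH} H.~Ohsugi and T.~Hibi, Normal polytopes arising from finite graphs, \emph{J. Algebra} 207 (1998), 409--426.

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Fak} S.~A.~Seyed Fakhari, On the regularity of small symbolic powers of edge ideals of graphs, \arxiv{1908.10845}.

\bibitem{SVV} A.~Simis, W.~V.~Vasconcelos and R.~H.~Villarreal, On the ideal theory of graphs, \emph{J. Algebra} 167 (1994), 389--416.

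\end{thebibliography}

\end{document}
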